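\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\proof}{\noindent {\it Proof:} }
\newcommand{\bbox}{\hfill $\Box$\medskip}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Stein's method for occupation times of random walks and the Erd\H{o}s-Kac Arcsine law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random walk with independent steps in $\RR^d$ is coupled to a Brownian motion so that their occupation times agree, in mean, to within the Berry-Esseen order. For identically distributed steps with three moments the error is $O(n^{-1/2})$, with no logarithmic factor. One coupling serves for all moving convex sets, all Lipschitz integrands and, in dimension one, all integrands of bounded variation. The order is optimal, and is smaller than the uniform distance between the paths, which is of order $n^{-1/2}\log n$ under exponential moments and can be nearly $n^{-1/6}$ under three. The proof expands Stein's operator in the Haar basis and exploits cancellation within each scale.

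As a consequence, a Wasserstein bound of the optimal order is obtained in the Erd\H{o}s-Kac Arcsine law, for steps that need not be identically distributed.
\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent mean zero random vectors in $\RR^d$ with covariance matrices $\sigma_i^2\Id$, where $\sigma_i>0$ and $\sigma_1^2+\cdots+\sigma_n^2=1$. With $S_k=X_1+\cdots+X_k$ and $t_k=\sigma_1^2+\cdots+\sigma_k^2$, the path of the walk is
\[
W_t=S_k \quad\mbox{for } t_{k-1}<t\le t_k.
\]
It is classical, going back to Erd\H{o}s and Kac \cite{EK} and Kac \cite{Kac}, that when the steps are small the time $W$ spends in a set, and more generally an integral $\int_0^1V(t,W_t)dt$, has nearly the same law as the corresponding functional of a standard Brownian motion $B$. We determine the order of the error in this approximation, and show that it can be attained for all $V$ on one probability space.

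With $x\wedge y$ the minimum of $x$ and $y$, we measure the size of the steps by
\begin{equation}\label{def:tau}
\tau=\max_{1\le i\le n}\ \sigma_i^{-2}\,\e\left[|X_i|^2(|X_i|\wedge1)\right].
\end{equation}
In the \emph{standard case}, where $X_i=\zeta_i/\sqrt n$ for independent copies $\zeta_i$ of a fixed vector $\zeta$, we have $\tau\to0$ and
\[
\tau\le n^{1-q/2}\,\e|\zeta|^q \quad\mbox{for } 2<q\le3.
\]
Throughout, $Z$ is a standard normal vector in $\RR^d$, independent of everything else. For a Borel function $V:\RR^d\to\RR$ let $\omega_rV(x)$ be the oscillation $\sup V-\inf V$ over the open ball of radius $r$ about $x$, and set
\[
[V]=\sup\left\{\frac sr\,\e\,\omega_rV(y+sZ):\ y\in\RR^d,\ r>0,\ 0<s\le1\right\}.
\]
If $V$ has Lipschitz constant $L$ then $[V]\le2L$. If $d=1$ and $V$ has total variation $L$ then $\int\omega_rV(x)dx\le2rL$, so $[V]\le L$. If $V$ is the indicator of a convex set then $[V]$ is bounded by a constant depending only on $d$, as the $\epsilon$-neighborhood of the boundary of a convex set has standard normal measure at most $C_d\,\epsilon$; see Corollary 3.2 of \cite{BR}.

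\begin{theorem}\label{main}
There is a constant $C$ depending only on $d$, and a coupling of $(X_1,\ldots,X_n)$ with a standard Brownian motion $B$ in $\RR^d$, such that $\e|S_n-B_1|\le C\tau$ and, for every Borel function $V:[0,1]\times\RR^d\to\RR$ with $\sup_t[V(t,\cdot)]<\infty$,
\begin{equation}\label{main:eq}
\e\left|\int_0^1\big(V(t,W_t)-V(t,B_t)\big)dt\right|\le C\tau\sup_{0\le t\le1}[V(t,\cdot)].
\end{equation}
\end{theorem}

No regularity in $t$ is required, and the coupling does not depend on $V$. In the standard case the times spent above an arbitrary measurable curve, or in an arbitrarily moving convex set, are therefore matched to within $C\e|\zeta|^3/\sqrt n$, jointly with each other and with the endpoint. Nothing need be known about the limit law; the time a planar walk spends in a quadrant, see \cite{BD}, is one example. Remark \ref{optimal} shows that the order $\tau$ is optimal, and Remark \ref{earlier} compares the theorem with strong approximation and other earlier work.

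The best known case is that of $d=1$ and the time spent positive,
\[
A_n=\sum_{k=1}^n\sigma_k^2\,{\bf 1}(S_k>0),
\]
whose limit is the Arcsine, or Beta$(1/2,1/2)$, law. For the simple symmetric walk, with segments above the axis counted in place of vertices, D\"obler \cite{Do} proved a bound of order $1/n$ in the Wasserstein distance $d_W$, defined in (\ref{def:Wass}). Goldstein and Reinert \cite{GR}, whose method he used, supplied constants and proved that order optimal; see also \cite{Fang}. These arguments start from the exact law of the occupation time, and it is pointed out in \cite{GR} that they differ in this respect from central limit bounds, which need only moment conditions. The following bound is of the latter kind.

\begin{theorem}\label{arc:thm}
Let $d=1$ and let $A$ have the Arcsine law. Then $d_W(A_n,A)\le C\tau$ for an absolute constant $C$. In particular, in the standard case
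\[
d_W(A_n,A)\le \frac{C\,\e|\zeta|^3}{\sqrt n}.
\]
If $\zeta$ is non-lattice and $\e|\zeta|^3<\infty$, then $\liminf_n\sqrt n\,d_W(A_n,A)\ge|\e\zeta^3|/(3\sqrt{2\pi})$.
\end{theorem}

The method of Stein \cite{Stein} was extended to smooth functionals of paths by Barbour \cite{Barbour}, and was used to construct strong embeddings in \cite{Chat} and \cite{BG}. Our use of it is closest to that of Ledoux, Nourdin and Peccati \cite{LNP} and Bonis \cite{Bonis}, who bound transport distances by estimating a velocity along a Gaussian interpolation. In particular, the exchangeable pair device in Step 2 below is adapted from \cite{Bonis}. The dyadic decomposition is that of Koml\'os, Major and Tusn\'ady \cite{KMT}, and Haar expansions were used to obtain cancellation for linear functionals in \cite{Rio} and \cite{GN}.

The main point here is that such cancellation persists for nonlinear and discontinuous integrands, even though the coupling error depends on the path. To see what is at stake, take $N$ steps of unit variance on the line, and move the path by an amount of order one on each block of $m$ steps. About $\sqrt{N/m}$ blocks come near a given level, and each changes the time spent above it by about $\sqrt m$. Adding absolute values gives $\sqrt N$ for each of the $\log_2N$ scales. We show that the contributions of different blocks are nearly uncorrelated, so that scale $m$ costs at most a multiple of $\sqrt N(m/N)^{1/8}$. The sum over scales then converges, and leaves enough room to smooth the walk at all scales.

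\section{Characterizing equations and Haar shifts}

A mean zero normal vector $\xi$ with covariance $\Lambda$ is characterized by Stein's equation
\begin{equation}\label{char}
\e\left[\tr(\Lambda\nabla^2f(\xi))-\xi\cdot\nabla f(\xi)\right]=0.
\end{equation}
There are two obstacles to applying (\ref{char}) to each step of a walk. Changing a step moves the entire future of the path, and our test functions have no useful second derivatives. Lemma \ref{lem:shift} removes both, by rewriting operators that act on one step in terms of first derivatives in directions that move the path on a single dyadic interval.

Let $N=2^p$ with $p\ge1$. For $1\le\ell\le p$, the \emph{intervals of level} $\ell$ are the sets $\{(a-1)2^\ell+1,\ldots,a2^\ell\}$, $1\le a\le N/2^\ell$. We add a second copy of $\{1,\ldots,N\}$, denoted $*$, and give it level $p+1$. The level of $I$ is written $\ell(I)$, and intervals of level $\ell$ have length $m_\ell=2^\ell\wedge N$. We write $J\succ I$ when $J\supseteq I$ and $\ell(J)>\ell(I)$. Let $h_*=1$, and for $I\ne*$ let $h_I$ equal $1$ on the left half of $I$, $-1$ on the right half and $0$ elsewhere. The vectors $h_I/\sqrt{|I|}$ form an orthonormal basis of $\RR^N$, so the $i$th coordinate vector is
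\begin{equation}\label{haar}
\delta_i=\sum_{I\ni i}h_I(i)\varphi_I,\quad\mbox{where}\quad\varphi_I=h_I/|I|.
\end{equation}
The partial sums $\Phi_I(k)=\sum_{i\le k}\varphi_I(i)$ lie in $[0,1]$ and vanish for $k\notin I$.

For $y\in\RR^d$ and $\psi\in\RR^N$ let $y\psi=(\psi(i)y)_{i\le N}\in(\RR^d)^N$. Call a function \emph{smooth} if its derivatives of each order at least one exist and are bounded. For smooth $f$ on $(\RR^d)^N$ let $\nabla_if$ and $\nabla_i^2f$ be the gradient and Hessian in the $i$th variable, and set $\partial_If=\sum_i\varphi_I(i)\nabla_if$.

Let $g=(g_I)$ be independent standard normal vectors in $\RR^d$. Given nonnegative $\rho_1,\ldots,\rho_{p+1}$, define
\begin{equation}\label{def:G}
G=\sum_I\rho_{\ell(I)}\,g_I\varphi_I.
\end{equation}
When all $\rho_\ell$ are positive, for $i\in I$ and $u\in[0,1]$ put
\[
\psi_{i,I,u}=uh_I(i)\varphi_I+\sum_{J\succ I}h_J(i)\varphi_J,\qquad
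\gamma_{i,I,u}=\frac{uh_I(i)g_I}{\rho_{\ell(I)}}+\sum_{J\succ I}\frac{h_J(i)g_J}{\rho_{\ell(J)}}.
\]
For a mean zero normal vector $\gamma$ with covariance $\theta^2\Id$ write ${\cal E}(y,\gamma)=\exp(y\cdot\gamma-\theta^2|y|^2/2)$.

\begin{lemma}\label{lem:shift}
Let $f$ be smooth and all $\rho_\ell$ positive. For $x\in(\RR^d)^N$ and $y\in\RR^d$,
\begin{equation}\label{shift:sum}
\e\left[f(x+G+y\delta_i)-f(x+G)-y\cdot\nabla_if(x+G)\right]=\sum_{I\ni i}r_{i,I}(x,y),
\end{equation}
where
\begin{align}
r_{i,I}(x,y)&=h_I(i)\int_0^1\e\left[y\cdot\big(\partial_If(x+G+y\psi_{i,I,u})-\partial_If(x+G)\big)\right]du\label{r:first}\\
&=h_I(i)\int_0^1\e\left[\big({\cal E}(y,\gamma_{i,I,u})-1\big)\,y\cdot\partial_If(x+G)\right]du.\label{r:second}
\end{align}
For every symmetric $d\times d$ matrix $\Lambda$,
\begin{equation}\label{shift:hess}
\e\,\tr\big(\Lambda\nabla_i^2f(x+G)\big)=2\sum_{I\ni i}h_I(i)\int_0^1\e\left[(\Lambda\gamma_{i,I,u})\cdot\partial_If(x+G)\right]du.
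\end{equation}
\end{lemma}

\proof As $I$ runs through the intervals containing $i$ from the top level down, the segments $u\mapsto\psi_{i,I,u}$ form a path from $0$ to $\delta_i$. Integrating the derivative of $f$ along this path, and using $\nabla_if=\sum_{I\ni i}h_I(i)\partial_If$ from (\ref{haar}), gives (\ref{shift:sum}) with (\ref{r:first}). Adding $y\psi_{i,I,u}$ to $G$ shifts the mean of $g$, and the likelihood ratio of this shift is ${\cal E}(y,\gamma_{i,I,u})$, which gives (\ref{r:second}). Comparing terms of second order in $y$ yields (\ref{shift:hess}) for $\Lambda=yy^{\sf T}$, and such matrices span the symmetric ones. \bbox

We record for later use that if the $g_J$ of level less than $\ell$ are integrated out, then $\gamma=\gamma_{i,I,u}$ and ${\cal E}(y,\gamma)$ become $\gamma'$ and ${\cal E}(y,\gamma')$, where $\gamma'$ retains only the terms of $\gamma$ of level at least $\ell$. Thus
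\begin{equation}\label{def:theta}
\gamma' \mbox{ has the law of } \theta Z \mbox{ for some } 0\le\theta\le\theta_\ell,\quad\mbox{where}\quad\theta_\ell^2=\sum_{j\ge\ell}\rho_j^{-2}.
\end{equation}

The next lemma, a combination of two standard duality theorems, turns bounds for test functions into a single coupling.

\begin{lemma}\label{lem:dual}
Let $Y$ and $Y^*$ be integrable random elements of $(\RR^d)^N$, and ${\cal F}$ a family of Lipschitz functions. Suppose that $|\e f(Y)-\e f(Y^*)|\le b$ for all $f$ of the form
\begin{equation}\label{test}
f=H(F_1,\ldots,F_r),
\end{equation}
where $F_j\in{\cal F}$, and $H$ is smooth with $j$th partial derivative bounded in absolute value by $\pi_j$, for some probability vector $(\pi_1,\ldots,\pi_r)$. Then there is a coupling under which $\e|F(Y)-F(Y^*)|\le b$ for every $F\in{\cal F}$.
\end{lemma}

\proof The couplings of $Y$ and $Y^*$ form a convex, weakly compact set. On it each $\e|F(Y)-F(Y^*)|$ is affine and, by uniform integrability, continuous. Fix $F_1,\ldots,F_r$. For each $\pi$, mollification and Kantorovich-Rubinstein duality for the cost $\sum_j\pi_j|z_j-z_j'|$ give a coupling of $(F_j(Y))_j$ and $(F_j(Y^*))_j$ with $\sum_j\pi_j\e|F_j(Y)-F_j(Y^*)|\le b$, and conditional distributions extend it to $Y$ and $Y^*$. By the minimax theorem, one coupling achieves this bound for all $\pi$, and hence for each of $F_1,\ldots,F_r$. The finite intersection property completes the proof. \bbox

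\section{Bounds for occupation functionals}

The Wasserstein distance between real random variables $X$ and $Y$ is
\begin{equation}\label{def:Wass}
d_W(X,Y)=\sup\left\{|\e h(X)-\e h(Y)|:\ |h(x)-h(y)|\le|x-y|\right\}.
\end{equation}
It is at most $\e|X-Y|$ under any coupling, so (\ref{main:eq}) contains a Wasserstein bound for each $V$.

\begin{remark}\label{optimal}\rm
Consider the standard case with $d=1$. If $\e|\zeta|^3<\infty$, expanding the characteristic function gives, uniformly in $k\le n$,
\[
\e\sin S_k=-\frac{k\,\e\zeta^3}{6n^{3/2}}\,e^{-k/(2n)}+o(n^{-1/2}),
\]
while $\e\sin B_t=0$. So for every $\zeta$ with $\e\zeta^3\ne0$, no coupling improves on the order $n^{-1/2}$.

If $\zeta$ is symmetric with $\p(|\zeta|>x)\asymp x^{-q}$ and $2<q<3$, then $\tau\asymp n^{1-q/2}$. As $\cos x-1+x^2/2\ge cx^2{\bf 1}(|x|>1)$, we have $\e\cos X_1\ge1-1/(2n)+c'\tau/n$. Taking $k$th powers, the error for $V(x)=\cos x$ is at least a positive multiple of $\tau$ for large $n$.

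Lastly, $\tau$ cannot be replaced in (\ref{main:eq}) by $\sum_i\e|X_i|^3$. If $X_1=\pm\sigma$ and the other steps are small enough, this sum is at most $2\sigma^3$. But for $V={\bf 1}(t\le\sigma^2,x>0)$ the two integrals are $\sigma^2$ times a Bernoulli and an Arcsine variable, respectively.
\end{remark}

\begin{remark}\label{earlier}\rm
The usual route to a bound like (\ref{main:eq}) is through $\sup_t|W_t-B_t|$. Under exponential moments this can be made of order $n^{-1/2}\log n$, and in general no smaller \cite{KMT}; see \cite{Zaitsev} for $d>1$. If $\p(|\zeta|>x)\asymp x^{-q}$ then $W$ has jumps of order $n^{1/q-1/2}$, so under three moments that route cannot yield any power of $n$ below $n^{-1/6}$.

Sawyer \cite{Sawyer} treated smooth $V$ in the Kolmogorov distance by Skorokhod embedding, noting that this method is limited to the order $n^{-1/4}$, and Borisov \cite{Borisov} gave further estimates for the laws of integral functionals. The bounds of order $n^{-1/2}$ in \cite{Barbour} require functionals with a Lipschitz second derivative, and the bounds for less regular functionals in \cite{CD} and \cite{BRZ} are of larger order. Rates in the Arcsine law for the time above a fixed level are studied by Borisov and Shefer \cite{BS}. For identically distributed steps and the half line the Sparre Andersen identities are also available, and we claim no priority for the rate in that special case. We know of no earlier coupling with the property (\ref{main:eq}).

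Unlike those of \cite{GR}, our constants are not explicit. We also do not assert a bound of order $\tau$ in the Kolmogorov distance.
\end{remark}

We prove Theorem \ref{main} after grouping the steps into $N\asymp\tau^{-2}$ blocks and scaling space by $\sqrt N$. Let
\[
\vartheta(y)=|y|^2(|y|\wedge\sqrt N),\quad\mbox{so that}\quad\vartheta(y+z)\le8(\vartheta(y)+\vartheta(z)).
\]
Call $U=(U_1,\ldots,U_N)$ \emph{regular} if the $U_i$ are independent, have mean zero and covariance $c_i\Id$ with $1/4\le c_i\le2$, and satisfy $\e\vartheta(U_i)\le K$. Constants $C$ may change from line to line, and depend only on $d$ and $K\ge1$. In the proof of Theorem \ref{main} every value of $K$ that occurs depends only on $d$. We write $\|\cdot\|_r$ for the $L^r$ norm.

Let ${\cal V}$ be the class of Borel functions with
\begin{equation}\label{def:V}
\sup_y\e\,\omega_rV(y+sZ)\le\frac r{s\wedge\sqrt N}\quad\mbox{for all } r,s>0.
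\end{equation}
The left side is nonincreasing in $s$, so $V(\cdot/\sqrt N)\in{\cal V}$ whenever $[V]\le1$. Restricting to the event $|Z|<1$ shows that
\begin{equation}\label{osc}
\omega_rV(x)\le C\,\e\,\omega_{r+s}V(x+sZ).
\end{equation}
Hence $|V(x+y)-V(x)|\le C(1+|y|)$ if $V\in{\cal V}$ or $[V]\le1$, and $V^s(x)=\e V(x+sZ)$ is smooth. We consider all functionals
\begin{equation}\label{def:Gamma}
\Gamma(x)=\sum_{k=1}^NV_k(x_1+\cdots+x_k)+\sqrt N\,\alpha\cdot(x_1+\cdots+x_N),\qquad V_k\in{\cal V},\ |\alpha|\le1,
\end{equation}
and let $\Gamma^s$ be the same functional with $V_k^s$ in place of $V_k$. Then
\begin{equation}\label{dGamma}
\partial_I\Gamma^s(x)=\sum_{k\in I}\Phi_I(k)\nabla V_k^s(x_1+\cdots+x_k)+\sqrt N\alpha\,{\bf 1}(I=*).
\end{equation}

\begin{proposition}\label{core}
Let $Y$ be regular with all $c_i\ge1/2$, and let $Y^*$ consist of independent mean zero normal vectors with the same covariances. There is a coupling under which $\e|\Gamma(Y)-\Gamma(Y^*)|\le C\sqrt N$ for all $\Gamma$ of the form (\ref{def:Gamma}).
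\end{proposition}

We invoke two lemmas, whose proofs are given at the end of the section. The first collects local estimates for the walk.

\begin{lemma}\label{lem:walk}
Let $T$ be the sum of $k$ distinct terms of a regular sequence, $0\le k\le N$, and let $V\in{\cal V}$. For all $y,z\in\RR^d$,
\begin{align}
\e\,\omega_rV(y+T)&\le Cr/\sqrt{k+1},&&r\ge1,\label{walk:a}\\
\e|\nabla V^s(y+T)|&\le C/\sqrt{k+1},&&s\ge1,\label{walk:b}\\
|\e\nabla V^s(y+z+T)-\e\nabla V^s(y+T)|&\le C\left(\frac{|z|}{k+1}+\frac{s^{-3}}{\sqrt{k+1}}\right),&&s\ge2.\label{walk:c}
\end{align}
\end{lemma}

The second contains the cancellation. Let ${\cal H}_1,\ldots,{\cal H}_N$ be independent $\sigma$-fields whose join ${\cal H}$ is independent of $g$, and let ${\cal G}_\ell$ be generated by ${\cal H}$ and the $g_J$ of level at least $\ell$. Random vectors $w_I\in\RR^d$ form a \emph{local field with bounds} $b_1,\ldots,b_{p+1}$ if each $w_I$ is measurable with respect to $({\cal H}_i)_{i\in I}$, $g_I$ and $(g_J)_{J\succ I}$, and
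\begin{equation}\label{local}
\e[w_I|{\cal H}]=0,\qquad\big\|\e[w_I|{\cal G}_\ell]\big\|_4\le b_\ell\sqrt{|I|/m_\ell}\quad\mbox{for }\ell(I)\le\ell\le p+1.
\end{equation}

\begin{lemma}\label{lem:cancel}
Let $s=3N^{1/12}$, let $\Gamma$ be as in (\ref{def:Gamma}), and let $U$ be regular. Then
\begin{equation}\label{smoothing}
\e|\Gamma(U)-\Gamma^s(U)|\le C\sqrt N.
\end{equation}
If each $U_i$ is ${\cal H}_i$-measurable, $G$ is given by (\ref{def:G}) with $\rho_\ell^2\le m_\ell+N^{1/8}$, and $(w_I)$ is a local field with bounds $b_\ell$, then
\begin{equation}\label{cancel}
\e\Big|\sum_Iw_I\cdot\partial_I\Gamma^s(U+G)\Big|\le C\sqrt N\sum_{\ell=1}^{p+1}\left(\frac{m_\ell}N\right)^{1/8}b_\ell.
\end{equation}
\end{lemma}

\noindent{\bf Proof of Theorem \ref{main}.} We may assume that $V(t,0)=0$ and $[V(t,\cdot)]\le1$ for all $t$. If $\tau>1/6$ any coupling will do, as $|V(t,x)|\le C(1+|x|)$. Otherwise choose $N=2^p\ge2$ with $18\tau^2\le1/N<36\tau^2$. Since $\e[|X_i|^2;|X_i|>\sigma_i/2]\ge3\sigma_i^2/4$, (\ref{def:tau}) gives $\tau\ge3\sigma_i/8$, and so $\sigma_i^2\le1/(2N)$.

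For $0\le j\le N$ let $k_j$ be the least $k\ge0$ with $t_k\ge j/N$, and let $u_j=t_{k_j}$. For $j\ge1$ set
\[
Y_j=\sqrt N(S_{k_j}-S_{k_{j-1}}),\qquad Y_j^*=\sqrt N(B_{u_j}-B_{u_{j-1}}).
\]
Both have covariance $c_j\Id$ with $c_j=N(u_j-u_{j-1})\in[1/2,3/2]$. Write $Y_j=Y'+Y''$, the contributions of the centered versions of $X_i{\bf 1}(|X_i|\le1)$ and $X_i{\bf 1}(|X_i|>1)$. Rosenthal's inequality gives $\e|Y'|^3\le C(1+\tau\sqrt N)$, and $\e|Y''|^2\le3\tau/2$. Hence $\e\vartheta(Y_j)\le8(\e|Y'|^3+\sqrt N\e|Y''|^2)\le C$, and $Y$ is regular. Couple $Y$ and $Y^*$ by Proposition \ref{core}, and extend the coupling to the $X_i$ and $B$ by conditional distributions.

For $u_j<t\le u_{j+1}$, the vector $\Delta=\sqrt N(W_t-S_{k_j})$ is independent of $Y_1,\ldots,Y_j$ and has $\e|\Delta|\le C$. By (\ref{walk:a}) with $r=1+|\Delta|$,
\[
\e|V(t,W_t)-V(t,S_{k_j})|\le C/\sqrt{j+1}.
\]
Define $\Gamma$ by $\alpha=0$, $V_N=0$ and
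\[
V_j(x)=\frac{2N}3\int_{u_j}^{u_{j+1}}V(t,x/\sqrt N)dt,\quad1\le j<N.
\]
Each $V_j$ is a mixture of members of ${\cal V}$ with total weight at most one, so lies in ${\cal V}$ by Fubini's theorem; the oscillations involved are universally measurable in $(t,x)$. Integrating over $t$,
\[
\e\left|\int_0^1V(t,W_t)dt-\frac3{2N}\Gamma(Y)\right|\le\frac C{\sqrt N},
\]
and the same holds for $B$ and $Y^*$. As $N^{-1/2}<6\tau$, Proposition \ref{core} yields (\ref{main:eq}). Taking all $V_k=0$ and $\alpha$ a coordinate vector gives the bound for the endpoint. \bbox

\noindent{\bf Proof of Proposition \ref{core}.} We may assume $N\ge64K^2$, as otherwise any coupling will do. Let $s=3N^{1/12}$. By (\ref{smoothing}) and Lemma \ref{lem:dual} it suffices to prove
\begin{equation}\label{goal}
|\e f(Y)-\e f(Y^*)|\le C\sqrt N
\end{equation}
for $f=H(\Gamma_1^s,\ldots,\Gamma_r^s)$ as in (\ref{test}). By the chain rule,
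\[
\Big|\sum_Iw_I\cdot\partial_If\Big|\le\sum_j\pi_j\Big|\sum_Iw_I\cdot\partial_I\Gamma_j^s\Big|,
\]
so (\ref{cancel}) holds with $f$ in place of $\Gamma^s$.

For $0\le\epsilon\le1/2$ let $G^\epsilon$ be given by (\ref{def:G}) with
\[
\rho_\ell^2=\frac{\epsilon m_\ell}4+\eta_\ell^2,\quad\mbox{where}\quad\eta_\ell=(N/m_\ell)^{1/16}.
\]
By orthonormality of the Haar basis, $G^\epsilon$ has the law of $G^0$ plus an independent sequence of $N$ independent normal vectors with covariance $(\epsilon/4)\Id$. As $\sum_j\eta_j^{-2}\le C$ and $\sum_{j\ge\ell}1/m_j\le3/m_\ell$, the quantities in (\ref{def:theta}) satisfy
\begin{equation}\label{theta}
\theta_\ell^2\le\frac C{1+\epsilon m_\ell}.
\end{equation}
We first add the noise $G^0$, then trade a bounded part of each step for a normal one, and finally replace what remains.

\medskip
\noindent{\bf Step 1.} Let $U$ be $Y$ or $Y^*$. The derivative of $\e f(U+uG^0)$ in $u\in[0,1]$ is $\e\sum_Iw_I\cdot\partial_If(U+uG^0)$ with $w_I=\eta_{\ell(I)}g_I$. This is a local field with bounds $C\eta_\ell$, so by (\ref{cancel})
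\begin{equation}\label{step1}
|\e f(U+G^0)-\e f(U)|\le C\sqrt N\sum_\ell(m_\ell/N)^{1/16}\le C\sqrt N.
\end{equation}

\medskip
\noindent{\bf Step 2.} Let $E_i=\{|Y_i|\le8K\}$. Independently of each other and of all else, let $Y_i'$ have the law of $Y_i$ given $E_i$, and let $Z_i$ be standard normal. Put ${\cal H}_i=\sigma(Y_i,Y_i',Z_i)$ and
\[
\xi_i={\bf 1}_{E_i}(Y_i-\e Y_i'),\qquad\xi_i'={\bf 1}_{E_i}(Y_i'-\e Y_i').
\]
Both vectors are bounded by $16K$. Given ${\bf 1}_{E_i}$ and $Y_i{\bf 1}_{E_i^c}$, which determine $Y_i-\xi_i$, they are independent and identically distributed with mean zero. Since $8K\le\sqrt N$ we have $\e[|Y_i|^2;E_i^c]\le1/8$, and therefore
\[
\e|Y_i-\xi_i|^2=\e[|Y_i|^2;E_i^c]+\frac{|\e[Y_i;E_i^c]|^2}{\p(E_i)}\le\frac14.
\]
As $\xi_i$ and $Y_i-\xi_i$ are uncorrelated, the covariance $\Lambda_i$ of $\xi_i$ satisfies $\Lambda_i\ge\Id/4$. Define
\[
U_i^\epsilon=Y_i-\xi_i+\sqrt{1-\epsilon}\,\xi_i+\sqrt\epsilon\,(\Lambda_i-\Id/4)^{1/2}Z_i.
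\]
This vector has covariance $(c_i-\epsilon/4)\Id$, and $U^\epsilon$ is regular with a constant not depending on $\epsilon$.

Let $P=U^\epsilon+G^\epsilon$. Jointly with $Y$, it has the law of $Y-\xi+\sqrt{1-\epsilon}\,\xi+\sqrt\epsilon(\Lambda_i^{1/2}Z_i)_i+G^0$. Differentiating and applying (\ref{char}) to the normal term,
\[
\frac d{d\epsilon}\e f(P)=\frac12\sum_i\e\left[\tr(\Lambda_i\nabla_i^2f(P))-\frac{\xi_i\cdot\nabla_if(P)}{\sqrt{1-\epsilon}}\right].
\]
The vector $D_i=\sqrt{1-\epsilon}\,(\xi_i'-\xi_i)$ is bounded and symmetric, with covariance $2(1-\epsilon)\Lambda_i$. By exchangeability $P+D_i\delta_i$ has the law of $P$, and $\e[\xi_i'\cdot\nabla_if(P)]=0$. Hence
\begin{multline*}
-2(1-\epsilon)\frac d{d\epsilon}\e f(P)\\
=\sum_i\e\left[f(P+D_i\delta_i)-f(P)-D_i\cdot\nabla_if(P)-(1-\epsilon)\tr(\Lambda_i\nabla_i^2f(P))\right].
\end{multline*}
By Lemma \ref{lem:shift}, applied given ${\cal H}$, the right side equals $\e\sum_Iw_I\cdot\partial_If(P)$, where
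\[
w_I=\sum_{i\in I}h_I(i)\int_0^1Q_i(\gamma_{i,I,u})du,\qquad Q_i(\gamma)=\big({\cal E}(D_i,\gamma)-1\big)D_i-\e[D_iD_i^{\sf T}]\gamma.
\]

These vectors have the measurability required of a local field, and $\e[w_I|{\cal H}]=0$. Conditioning on ${\cal G}_\ell$ replaces each $\gamma_{i,I,u}$ by the $\gamma'$ of (\ref{def:theta}). Write $\gamma'=\theta Z'$ with $Z'$ standard normal and $\theta\le\theta_\ell\le C$. Then $|Q_i(\gamma')|\le C\theta e^{C|Z'|}$, and by the symmetry of $D_i$,
\[
\big|\e[Q_i(\gamma')|g]\big|=\Big|\e\Big[\big(e^{-\theta^2|D_i|^2/2}\sinh(D_i\cdot\gamma')-D_i\cdot\gamma'\big)D_i\,\Big|\,g\Big]\Big|\le C\theta^3e^{C|Z'|}.
\]
For fixed $u$, the terms $Q_i(\gamma')-\e[Q_i(\gamma')|g]$, $i\in I$, are independent and centered given $g$. Expanding the fourth moment of their signed sum, and adding back the conditional means, we find
\[
\big\|\e[w_I|{\cal G}_\ell]\big\|_4\le C\big(\sqrt{|I|}\,\theta_\ell+|I|\theta_\ell^3\big).
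\]
By (\ref{theta}), the field is therefore local with bounds
\[
b_\ell=C\left(\frac{\sqrt{m_\ell}}{(1+\epsilon m_\ell)^{1/2}}+\frac{m_\ell}{(1+\epsilon m_\ell)^{3/2}}\right).
\]
As $\int_0^{1/2}b_\ell\,d\epsilon\le C$ for every $\ell$, integrating (\ref{cancel}) gives
\begin{equation}\label{step2}
|\e f(U^{1/2}+G^{1/2})-\e f(Y+G^0)|\le C\sqrt N.
\end{equation}

\medskip
\noindent{\bf Step 3.} Now fix $G=G^{1/2}$, so that $\theta_\ell\le C/\sqrt{m_\ell}$. Let $\mu_i$ be the law of $U_i^{1/2}$, let $\mu_i^*$ be the normal law with the same mean and covariance, and let $\nu_i=\mu_i^*-\mu_i$. The signed measure $\nu_i$ annihilates polynomials of degree at most two, and $\int(1+\vartheta)d|\nu_i|\le C$. For $t\in[0,1]$ let $U$ have independent terms with laws $\mu_i+t\nu_i$, and take ${\cal H}_i=\sigma(U_i)$. Then $U$ is regular, and by (\ref{shift:sum}),
\begin{align*}
\frac d{dt}\e f(U+G)&=\sum_i\e\int f(U+G+(z-U_i)\delta_i)\nu_i(dz)\\
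&=\sum_i\sum_{I\ni i}\e\int r_{i,I}(U,z-U_i)\nu_i(dz).
\end{align*}
Fix a smooth $\chi:\RR^d\to[0,1]$ equal to one for $|y|\le1$ and to zero for $|y|\ge2$. Split $r_{i,I}(U,y)$ into two parts, using the factors $1-\chi(y/\sqrt{|I|})$ and $\chi(y/\sqrt{|I|})$.

For the first part we use (\ref{r:first}). Given $U_i$ and $g$, the shift by $y=z-U_i$ is deterministic, and the $k$th partial sum still contains at least $k-1$ independent steps. So (\ref{dGamma}) and (\ref{walk:b}) give
\[
\e\big[|r_{i,I}(U,y)|\,\big|\,U_i\big]\le C|y|\sum_{k\in I}k^{-1/2}\le\frac{C|y||I|}{\sqrt i}.
\]
Only intervals with $|I|<|y|^2$ contribute, and the lengths of those containing $i$ sum to at most $3(|y|^2\wedge N)$. Since $|y|(|y|^2\wedge N)\le\vartheta(y)$, the first part is bounded by
\[
C\sum_{i=1}^Ni^{-1/2}\,\e\int\vartheta(z-U_i)|\nu_i|(dz)\le C\sqrt N.
\]

By (\ref{r:second}), the second part is $\e\sum_Iw_I\cdot\partial_If(U+G)$ where, with $m=|I|$,
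\begin{gather*}
w_I=\sum_{i\in I}h_I(i)\int_0^1\!\!\int\Psi(z-U_i,\gamma_{i,I,u})\nu_i(dz)du,\\
\Psi(y,\gamma)=\chi(y/\sqrt m)\big({\cal E}(y,\gamma)-1\big)y.
\end{gather*}
Again $w_I$ has the required measurability, $\e[w_I|{\cal H}]=0$, and conditioning on ${\cal G}_\ell$ replaces $\gamma_{i,I,u}$ by $\gamma'=\theta Z'$. For $\ell\ge\ell(I)$ we have $\kappa=\sqrt m\,\theta\le C\sqrt{m/m_\ell}\le C$, and
\[
\Psi(\sqrt m\,x,\gamma')=\sqrt m\,\chi(x)\big(e^{\kappa x\cdot Z'-\kappa^2|x|^2/2}-1\big)x.
\]
The second and third derivatives of this function of $x$ are everywhere bounded by $C\sqrt m\,\kappa e^{C|Z'|}$. Hence, whatever the value of $U_i$, the function $z\mapsto\Psi(z-U_i,\gamma')$ differs from its second order Taylor polynomial at zero by at most
\[
C\kappa e^{C|Z'|}\left(\frac{|z|^3}m\wedge\frac{|z|^2}{\sqrt m}\right)\le C\kappa e^{C|Z'|}\frac{\vartheta(z)}m.
\]
Integrating against $\nu_i$ and summing over the $m$ values of $i$ gives (\ref{local}) with $b_\ell=C$. By (\ref{cancel}), the second part is also bounded by $C\sqrt N$.

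At $t=0$ the sequence $U+G$ has the law of $U^{1/2}+G^{1/2}$, and at $t=1$ that of $Y^*+G^0$. The expectations of $f$ at these two sequences thus differ by at most $C\sqrt N$. Together with (\ref{step1}) and (\ref{step2}), this proves (\ref{goal}). \bbox

It remains to prove the two lemmas. The first follows from Lindeberg's replacement and an induction, in the spirit of \cite{Bolt}.

\medskip
\noindent{\it Proof of Lemma \ref{lem:walk}:} Relabel so that $T=T_k$, where $T_j=U_1+\cdots+U_j$. Let $T^*=U_1^*+\cdots+U_k^*$ be a sum of independent mean zero normal vectors with the same covariances. Let $q$ be a bounded Borel function, $s\ge1$ and $\lambda_j=s^2+k-j$.

The vector $sZ+\sum_{i>j}U_i^*$ has covariance $v\,\Id$ with $\lambda_j/4\le v\le2\lambda_j$. For $r=2,3$ the derivatives of order $r$ of its density are therefore at most $C\lambda_j^{-r/2}$ times the density of $2\sqrt{\lambda_j}Z$. Replace $U_j$ by $U_j^*$ for $j=k,\ldots,1$, expand to second order, and use
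\[
(|y|^3\lambda^{-3/2})\wedge(|y|^2\lambda^{-1})\le\vartheta(y)(\lambda^{-3/2}+\lambda^{-1}N^{-1/2}).
\]
With $a_j=C(\lambda_j^{-3/2}+\lambda_j^{-1}N^{-1/2})$ we obtain
\begin{equation}\label{lind}
|\e q(y+T+sZ)-\e q(y+T^*+sZ)|\le\sum_{j=1}^ka_j\sup_z\e|q|\big(z+T_{j-1}+2\sqrt{\lambda_j}Z\big).
\end{equation}
Since $\lambda_j^{-1}\le s^{-1}\lambda_j^{-1/2}$ and $k\le N$, we have $\sum_ja_j\le C_1/s$ for some constant $C_1\ge1$.

For $q\ge0$ the function $M(v)=\sup_y\e q(y+\sqrt vZ)$ is nonincreasing. We claim that for all $s\ge s_0=2C_1$,
\begin{equation}\label{induct}
\sup_y\e q(y+T_k+sZ)\le2M\big((s^2+k)/4\big).
\end{equation}
This is clear for $k=0$. Suppose it holds for all smaller values of $k$. As $2\sqrt{\lambda_j}\ge s_0$ and $4\lambda_j+j-1\ge s^2+k$, the right side of (\ref{lind}) is at most $M((s^2+k)/4)$. So is $\e q(y+T^*+sZ)$, and the claim follows. Taking $q=\omega_{r+s_0}V$ and $s=s_0$, inequality (\ref{walk:a}) follows from (\ref{osc}), (\ref{induct}) and (\ref{def:V}). It implies (\ref{walk:b}), because
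\[
|\nabla V^s(x)|=s^{-1}\big|\e[(V(x+sZ)-V(x))Z]\big|\le s^{-1}\e\big[|Z|\,\omega_{s(1+|Z|)}V(x)\big].
\]

For (\ref{walk:c}), write the law of $T+sZ$ as $\mu_0*\mu_1*\mu_2*\mu_3$, where each $\mu_i$ is the law of $sZ/2$ plus at least $\lfloor k/4\rfloor$ of the steps. By (\ref{walk:b}), $q=\nabla\int V(\cdot+x)\mu_0(dx)$ is bounded by $C/\sqrt{k+1}$. By (\ref{lind}), the normal law $\mu_i^*$ with the mean and covariance of $\mu_i$ is within $C/s$ of $\mu_i$ in total variation. Now $\mu_1*\mu_2*\mu_3$ equals
\[
(\mu_1-\mu_1^*)*(\mu_2-\mu_2^*)*(\mu_3-\mu_3^*),
\]
which has total variation at most $Cs^{-3}$, plus a signed sum of seven probability measures, each with some $\mu_i^*$ as a factor. Translation by $z$ changes each of the seven by at most $C|z|/\sqrt{k+1}$ in total variation. Integrating $q$ against these measures gives (\ref{walk:c}). \bbox

Lemma \ref{lem:cancel} rests on the following estimate for a single scale.

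\begin{lemma}\label{lem:scale}
Let $m$ divide $N$, let $J_a=\{(a-1)m+1,\ldots,am\}$, and let ${\cal A}_0,\ldots,{\cal A}_{N/m}$ be independent $\sigma$-fields. For $k\in J_a$ let $y_k,U_k,R_k,v_k$ be random vectors in $\RR^d$, with $y_k$ measurable with respect to ${\cal A}_0$, $U_k$ and $R_k$ with respect to ${\cal A}_a$, and $v_k$ with respect to ${\cal A}_0\vee{\cal A}_a$. Suppose that $U$ is regular and independent of $R$, and that for all $k$ and $a$
\[
\|R_k\|_2\le C(\sqrt m+N^{1/8}),\qquad\e[v_k|{\cal A}_0]=0,\qquad\Big\|\max_{k\in J_a}|v_k|\Big\|_4\le b.
\]
Then, with $T_k=U_1+\cdots+U_k$, for all $V_k\in{\cal V}$ and $s\ge2$,
\[
\Big\|\sum_{k=1}^Nv_k\cdot\nabla V_k^s(T_k+R_k+y_k)\Big\|_2\le Cb\sqrt N\left((m/N)^{1/8}+s^{-3/2}\right).
\]
\end{lemma}

\proof Let $\Xi_a$ be the part of the sum over $J_a$. Then $|\Xi_a|\le v_a^*L_a$, where
\[
v_a^*=\max_{k\in J_a}|v_k|,\qquad L_a=\sum_{k\in J_a}|\nabla V_k^s(T_k+R_k+y_k)|.
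\]
Condition on $R$ and ${\cal A}_0$, which are jointly independent of $U$. Applying (\ref{walk:b}) to successive increments of the walk, with $k_1\le\cdots\le k_4$ ranging over $J_a$,
\[
\e L_a^4\le C\sum_{k_1\le\cdots\le k_4}k_1^{-1/2}\prod_{j=1}^3(k_{j+1}-k_j+1)^{-1/2}\le Cm^2a^{-1/2}.
\]
Hence $\e\Xi_a^2\le Cb^2ma^{-1/4}$, and
\begin{equation}\label{diag}
\sum_a\e\Xi_a^2\le Cb^2N(m/N)^{1/4}.
\end{equation}
In particular $\Xi_1$ satisfies the required bound and may be set aside. By the Cauchy-Schwarz inequality, (\ref{diag}) also controls the products of adjacent terms.

Now let $a\ge2$ and $a'=a+j$ with $j\ge2$. For $k\in J_{a'}$ write $T_k+R_k+y_k=z_k+T'+\Delta_k$, where
\[
z_k=T_{am}+y_k,\qquad T'=T_{(a'-1)m}-T_{am},\qquad\Delta_k=T_k-T_{(a'-1)m}+R_k.
\]
The sum $T'$ of $(j-1)m$ steps is independent of $(\Xi_a,v_k,z_k,\Delta_k)$, and $\e[v_k|{\cal A}_0,\ldots,{\cal A}_a]=0$. So, with $F_k(z)=\e\nabla V_k^s(z+T')$,
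\[
\e[\Xi_a\Xi_{a'}]=\sum_{k\in J_{a'}}\e\big[\Xi_a\,v_k\cdot(F_k(z_k+\Delta_k)-F_k(z_k))\big],
\]
and (\ref{walk:c}) gives
\[
|\e[\Xi_a\Xi_{a'}]|\le C\sum_{k\in J_{a'}}\e\left[L_av_a^*v_{a'}^*\left(\frac{|\Delta_k|}{jm}+\frac{s^{-3}}{\sqrt{jm}}\right)\right].
\]
All factors here other than $L_a$ are measurable with respect to ${\cal A}_0\vee{\cal A}_a\vee{\cal A}_{a'}$. Applying (\ref{walk:b}) to the first $(a-1)m$ steps, the conditional mean of $L_a$ given this $\sigma$-field is at most $C\sqrt{m/a}$. Since $\|\Delta_k\|_2\le C(\sqrt m+N^{1/8})$, H\"older's inequality yields
\[
|\e[\Xi_a\Xi_{a+j}]|\le Cb^2\sqrt{\frac ma}\left(\frac{\sqrt m+N^{1/8}}j+s^{-3}\sqrt{\frac mj}\right).
\]
The sum of these bounds over $a,j\le N/m$ is at most
\[
Cb^2\sqrt N\left((\sqrt m+N^{1/8})\log(2N/m)+s^{-3}\sqrt N\right)\le Cb^2N\left((m/N)^{1/4}+s^{-3}\right).
\]
Adding (\ref{diag}) and taking square roots completes the proof. \bbox

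\noindent{\it Proof of Lemma \ref{lem:cancel}:} By (\ref{walk:a}), $\e|\Gamma(U)-\Gamma^3(U)|\le C\sum_kk^{-1/2}\le C\sqrt N$. For $3\le u\le s$, the heat equation and (\ref{char}) give
\[
\frac d{du}V^u(x)=u\,\tr\nabla^2V^u(x)=\sqrt2\,\e\left[Z\cdot\nabla V^{u/\sqrt2}(x+uZ/\sqrt2)\right].
\]
Apply Lemma \ref{lem:scale} with $m=1$, $y_k=0$, $v_k=Z_k$ and $R_k=uZ_k/\sqrt2$, for independent standard normal $Z_k$, to obtain
\[
\e|\Gamma^s(U)-\Gamma^3(U)|\le C\sqrt N\int_3^s(N^{-1/8}+u^{-3/2})du\le C\sqrt N.
\]
This proves (\ref{smoothing}).

For (\ref{cancel}), note that ${\cal G}_{p+2}={\cal H}$, so that by (\ref{local})
\[
w_I=\sum_{\ell=\ell(I)}^{p+1}w_I^\ell,\quad\mbox{where}\quad w_I^\ell=\e[w_I|{\cal G}_\ell]-\e[w_I|{\cal G}_{\ell+1}],
\]
and $\|w_I^\ell\|_4\le2b_\ell\sqrt{|I|/m_\ell}$. The last term of (\ref{dGamma}) contributes at most $\sqrt N\e|w_*|\le\sqrt Nb_{p+1}$ to (\ref{cancel}). The rest of the sum is
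\[
\sum_{\ell=1}^{p+1}\sum_{k=1}^Nv_k^\ell\cdot\nabla V_k^s\Big(T_k+\sum_I\rho_{\ell(I)}\Phi_I(k)g_I\Big),\quad\mbox{where}\quad v_k^\ell=\sum_{\ell(I)\le\ell}\Phi_I(k)w_I^\ell.
\]

Fix $\ell$. We apply Lemma \ref{lem:scale} with $m=m_\ell$. Let ${\cal A}_0$ be generated by the $g_I$ of level greater than $\ell$. Let ${\cal A}_a$ be generated by the ${\cal H}_i$ with $i\in J_a$ and the $g_I$ with $I\subseteq J_a$ and $\ell(I)\le\ell$. Let $y_k$ and $R_k$ be the parts of $\sum_I\rho_{\ell(I)}\Phi_I(k)g_I$ of level greater than $\ell$ and at most $\ell$, respectively. The measurability conditions hold because $\Phi_I$ vanishes off $I$ and the field is local. Further, $U$ is independent of $R$, we have $\e[v_k^\ell|{\cal A}_0]=0$ because ${\cal A}_0\subseteq{\cal G}_{\ell+1}$, and
\[
\|R_k\|_2^2\le d\sum_{j\le\ell}(m_j+N^{1/8})\le C(m_\ell+N^{1/4}).
\]
Lastly, $J_a$ contains $m_\ell/m_j$ intervals of level $j\le\ell$, and each $k$ lies in only one of them. Bounding the fourth power of a maximum by the sum of fourth powers,
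\[
\Big\|\max_{k\in J_a}|v_k^\ell|\Big\|_4\le\sum_{j\le\ell}\left(\frac{m_\ell}{m_j}\right)^{1/4}2b_\ell\left(\frac{m_j}{m_\ell}\right)^{1/2}\le Cb_\ell.
\]
As $s^{-3/2}\le N^{-1/8}\le(m_\ell/N)^{1/8}$, level $\ell$ contributes at most $Cb_\ell\sqrt N(m_\ell/N)^{1/8}$. Summing over $\ell$ gives (\ref{cancel}). \bbox

\section{Distance of the distribution of $A_n$ to the Arcsine law}

{\it Proof of Theorem \ref{arc:thm}.} The function $V(x)={\bf 1}(x>0)$ has $[V]\le1$ and $\int_0^1V(W_t)dt=A_n$, while $\int_0^1V(B_t)dt$ has the Arcsine law by L\'evy's theorem. The upper bound now follows from Theorem \ref{main}.

For non-lattice $\zeta$ with three moments, Esseen's expansion at zero, see Section XVI.4 of \cite{Feller}, reads
\[
\p(\zeta_1+\cdots+\zeta_k>0)=\frac12-\frac{\e\zeta^3}{6\sqrt{2\pi k}}+o(k^{-1/2}).
\]
Averaging over $k\le n$ and taking $h(x)=x$ in (\ref{def:Wass}),
\[
d_W(A_n,A)\ge\left|\e A_n-\frac12\right|=\frac{|\e\zeta^3|}{3\sqrt{2\pi n}}+o(n^{-1/2}),
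\]
as claimed. \bbox

\begin{remark}\rm
Because one coupling serves for all levels, the whole occupation measure is approximated at the same rate. For $d=1$ let $F_n(x)$ and $F(x)$ be the times that $W$ and $B$ spend in $(-\infty,x]$. Theorem \ref{main} gives $\e|F_n(x)-F(x)|\le C\tau$ for every $x$, and by Kolmogorov's inequality both paths stay in $[-R,R]$ with probability at least $1-2/R^2$. Markov's inequality with $R=\lambda^{1/3}$ then yields
\[
\p\left(\int_\RR|F_n(x)-F(x)|dx>\lambda\tau\right)\le C\lambda^{-2/3}\quad\mbox{for all }\lambda>0.
\]
The integral is the $L^1$ distance between the increasing rearrangements of the two paths.
\end{remark}

\begin{remark}\rm
Theorem \ref{arc:thm} also connects the two models studied in \cite{GR}. Given the Beta distributed limiting proportion $Q$ of white balls in a P\'olya-Eggenberger urn, the draws are independent and white with probability $Q$. Applying the theorem conditionally, the fraction of times $k\le n$ at which the proportion of white draws exceeds $Q$ is within
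\[
C\,\e\left[1\wedge\big(nQ(1-Q)\big)^{-1/2}\right]
\]
of the Arcsine law in $d_W$. This bound is $O(n^{-1/2})$ when both parameters of the Beta law exceed $1/2$.
\end{remark}

\end{document}
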